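\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\ff}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Proof}{\smallskip\noindent{\it Proof. }}
\newcommand{\sect}[2]{\bigskip\noindent $#1^o$. {\sc #2}\par\smallskip}

\begin{document}
\begin{center}
{\Large\bf Interpolation orbits in finite families\\[3pt] of Lebesgue spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We describe all interpolation spaces of an arbitrary finite family
$\{L_{p_1}(U_1),\dots,L_{p_n}(U_n)\}$ of weighted Lebesgue spaces. More
generally, we find the interpolation orbits for operators acting from this
family to a family $\{L_{q_1}(V_1),\dots,L_{q_n}(V_n)\}$ with
$1\le q_i\le p_i\le\infty$. The weights are arbitrary positive measurable
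functions, and $\|f\|_{L_p(U)}=\|fU\|_{L_p}$.

For a family $\bX=\{X_1,\dots,X_n\}$ of Banach function spaces on one measure
space, let $\Sigma(\bX)$ be the sum and $\Delta(\bX)$ the intersection. An
operator $T:\bX\to\bY$ is a linear map from $\Sigma(\bX)$ to $\Sigma(\bY)$ with
$\|T\|=\max_i\|T\|_{X_i\to Y_i}<\infty$. The orbit $\Orb(a,\bX\to\bY)$ of
$a\in\Sigma(\bX)$ is the set of all $Ta$, with the norm
$$
\|b\|_{\Orb}=\inf\{\|T\|:\ Ta=b\}.
$$
An intermediate space is an interpolation space exactly when it contains the
orbit of each of its elements. Thus the orbits carry all interpolation theorems
for the given families.

For couples of Lebesgue spaces the orbits are known. The answer is expressed
through the K-functional
$$
K(t,f;\bX)=\inf\Big\{\sum_i t_i\|f_i\|_{X_i}:\ f=\sum_if_i\Big\},
\qquad t_i>0 .
$$
If $p_i\le q_i$, then $b$ lies in the orbit of $a$ if and only if
$K(t,b;\bY)\le CK(t,a;\bX)$. This line of work begins with B.S.Mityagin
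\cite{Mi} and A.P.Calder\'on \cite{Ca} and was completed by G.Sparr \cite{S78}
(see also M.Cwikel \cite{Cw}) and V.I.Dmitriev \cite{Dm}. V.I.Ovchinnikov
\cite{O02} removed the restriction on the exponents. He identified the orbit
with a space of means whose function parameter is the K-functional of $a$ and
whose indices are given by $1/r_i=(1/q_i-1/p_i)_+$. His proof uses Sparr's
theorem, balanced sequences, K-divisibility and the Bennett--Carl theorem.

For $n\ge3$ no answer of this form is possible. The K-functional does not
control the orbits even for three weighted $L_1$ spaces (Proposition 4 below).
Particular interpolation methods for several spaces have long been studied, see
\cite{S74}, \cite{CJ}, \cite{AK} and, recently, \cite{LN}. But we know of no
description of the orbits, or of all interpolation spaces, outside the extreme
cases where all $p_i=1$ or all $q_i=\infty$.

Our main theorem shows that for $q_i\le p_i$ the following statements are
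equivalent, with constants depending only on $n$.
\begin{itemize}
\item[(i)] $b=Ta$ for some operator $T:\bX\to\bY$.
\item[(ii)] $|b|=S|a|$ for some \emph{positive} operator $S:\bX\to\bY$.
\item[(iii)] $\|b\|_{\ff(\bY)}\le C\|a\|_{\ff(\bX)}$ for all
Calder\'on--Lozanovskii constructions $\ff$ of $n$ variables.
\end{itemize}
The best constants in (ii) and (iii) are equal. The theorem holds for
multilinear operators, and for all lattices with matching convexity and
concavity. In this generality it appears to be new even for couples. It also
explains, for these lattices, the observation in \cite{AC} that the natural
Calder\'on couples are always positive Calder\'on couples.

For Lebesgue spaces we then derive an explicit criterion. If $p_i=q_i<\infty$,
it says that $b$ is in the orbit of $a$ if and only if, for some $\lambda$,
$$
\int\Psi\big((V_1|b|/\lambda)^{p_1},\dots,(V_n|b|/\lambda)^{p_n}\big)\le
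\int\Psi\big((U_1|a|)^{p_1},\dots,(U_n|a|)^{p_n}\big)
$$
whenever $\Psi$ is a minimum of finitely many linear forms with non-negative
coefficients. These are the inequalities by which D.Blackwell \cite{Bl} compares
statistical experiments.

The condition $q_i\le p_i$ is no restriction in the problem of interpolation
spaces. It is also the case to which the construction of operators in \cite{O02}
is reduced. For $n\ge3$ we show that criterion (iii) fails for all other
exponents, apart from the elementary case $q_1=\dots=q_n=\infty$. We do not
obtain a description of the orbits in that remaining range.

The proof uses none of the results on couples quoted above. Operators are
produced by the Hahn--Banach theorem, as in V.Strassen's treatment \cite{St} of
Blackwell's theorem. We apply it to a positive tensor norm of D.H.Fremlin's type
\cite{Fr}, which is simplified by H\"older's inequality as in G.Pisier's work on
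regular operators \cite{Pi}. Non-positive operators are handled by a partition
of unity made of imaginary powers, a device that goes back to Thorin.

\sect1{Calder\'on--Lozanovskii spaces and test systems.}

Measures are $\sigma$-finite and scalars are complex. A \emph{lattice} is a
Banach space $X$ of measurable functions which contains a strictly positive
function, and in which $|f|\le|g|$, $g\in X$ imply $f\in X$, $\|f\|\le\|g\|$.
It is \emph{$p$-convex} if
$$
\Big\|\Big(\sum|f_\nu|^p\Big)^{1/p}\Big\|\le\Big(\sum\|f_\nu\|^p\Big)^{1/p}
$$
for all finite sums, and \emph{$p$-concave} if the opposite inequality holds.
We use the following standard facts (see \cite[1.b, 1.d]{LT}). The K\"othe dual
$X'$ is a lattice. It is $q'$-convex if $X$ is $q$-concave, where $1/q+1/q'=1$.
If $X$ has the Fatou property, then $X''=X$ isometrically. Every lattice is
$\infty$-concave. The space $L_p(U)$ is $p$-convex, $p$-concave and has the
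Fatou property.

Vectors in $[0,\infty)^n$ are multiplied and compared coordinatewise, and
$\langle\xi,\eta\rangle=\sum\xi_i\eta_i$.

\head{Definition 1.} \textit{An interpolation function is a continuous concave
function $\ff:[0,\infty)^n\to[0,\infty)$, homogeneous of degree one and not
identically zero. For a family of lattices $\bX$ put
$$
\|f\|_{\ff(\bX)}=\inf\big\{\max_i\|x_i\|_{X_i}:\ x_i\ge0,\
|f|\le\ff(x_1,\dots,x_n)\big\}.
$$
A system $(\ff_1,\dots,\ff_m;\ff)$ of interpolation functions is compatible if
$$
\ff_1(\xi^1)\cdots\ff_m(\xi^m)\le\ff(\xi^1\cdots\xi^m)\qquad
\text{for all }\xi^1,\dots,\xi^m\in[0,\infty)^n .
$$}

The infimum of the empty set is always $\infty$. An interpolation function is
the infimum of its linear majorants. Hence there is a countable set
$H\subset[0,\infty)^n$ with
\begin{equation}\label{lin}
\ff(\xi)=\inf_{\eta\in H}\langle\xi,\eta\rangle .
\end{equation}

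Linear and multilinear operators will be treated together. Fix $m\ge1$ and, for
$k=1,\dots,m$, a family of lattices $\bX^k=\{X^k_1,\dots,X^k_n\}$ on $\Omega_k$.
The upper index $k$ always numbers the arguments. Fix also a family $\bY$ of
lattices with the Fatou property on $\Omega_0$. Put $D^1=\Sigma(\bX^1)$ if
$m=1$. If $m\ge2$, put $D^k=\Delta(\bX^k)$, as is customary in multilinear
interpolation.

An \emph{operator} is an $m$-linear map $T:D^1\times\dots\times D^m\to\Sigma(\bY)$
for which there is a finite $N$ such that, for every $i$,
$$
\|T(f^1,\dots,f^m)\|_{Y_i}\le N\prod_k\|f^k\|_{X_i^k},\qquad
f^k\in D^k\cap X_i^k .
$$
The least such $N$ is $\|T\|$.

Let $\mathcal D$ be the linear span of the functions
$f^1\otimes\dots\otimes f^m$ on $\Omega_1\times\dots\times\Omega_m$, where
$f^k\in X^k_i$ with the same $i$ for all $k$. A \emph{positive operator} is a
linear map $S:\mathcal D\to\Sigma(\bY)$ such that $SF\ge0$ for $F\ge0$ and
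$$
\|S(f^1\otimes\dots\otimes f^m)\|_{Y_i}\le N\prod_k\|f^k\|_{X_i^k},\qquad
f^k\in X_i^k .
$$
Again the least $N$ is $\|S\|$. For $m=1$ both notions are the usual ones.

Fix non-zero $a^k\in D^k$ and put $a=a^1\otimes\dots\otimes a^m\in\mathcal D$.
For $b\in\Sigma(\bY)$ let
\begin{align*}
\|b\|_{\Orb}&=\inf\{\|T\|:\ T(a^1,\dots,a^m)=b\},\\
\|b\|_{+}&=\inf\{\|S\|:\ S\text{ is positive},\ S|a|=|b|\},\\
\|b\|_{\CL}&=\sup\frac{\|b\|_{\ff(\bY)}}{\prod_k\|a^k\|_{\ff_k(\bX^k)}} .
\end{align*}
The supremum runs over the compatible systems for which the denominator is
finite. If $m=1$, it suffices to take $\ff_1=\ff$.

Multiplication by a unimodular function is an isometry of every lattice. So
these quantities depend only on $|a^k|$ and $|b|$, and in the proofs we assume
$a^k\ge0$, $b\ge0$. It is then clear that $\|b\|_{\Orb}\le\|b\|_+$.

We need one auxiliary quantity. Choose a strictly positive
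$e\in Y_1'\cap\dots\cap Y_n'$ and put $I=eL_\infty(\Omega_0)$.

\head{Definition 2.} \textit{Let $y\in I$, $y\ge0$, $y\ne0$. A test system for
$y$ consists of measurable maps $u^k:\Omega_k\to[0,\infty)^n$ and
$v:\Omega_0\to[0,\infty)^n$, each with finitely many values, such that
$u^k_ia^k\in X_i^k$ and
$$
\langle u^1(s_1)\cdots u^m(s_m),\,v(t)\rangle\ge1
$$
almost everywhere on the set $\{a\otimes y>0\}$. Its cost is
$$
c(u,v)=\sum_i\|v_iy\|_{Y_i'}\prod_k\|u_i^ka^k\|_{X_i^k}.
$$
Let $\|b\|_*$ be the least $\lambda\in[0,\infty]$ such that
$\int by\le\lambda\,c(u,v)$ for all $y$ and all test systems.}

\smallskip
Let $A_k$ be the set of values taken by $u^k$ on subsets of $\{a^k>0\}$ of
positive measure. Define $B$ in the same way from $v$ and $y$. These sets are
finite and non-empty, and
\begin{equation}\label{val}
\langle\xi^1\cdots\xi^m,\eta\rangle\ge1\qquad(\xi^k\in A_k,\ \eta\in B).
\end{equation}

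If the $i$-th term of the cost vanishes, we may replace $v_i$ and all $u_i^k$ by
zero. Otherwise we may move constant factors from $u^k_i$ to $v_i$. Hence in the
definition of $\|b\|_*$ it is enough to use \emph{normalized} systems, for which
$$
\|u^k_ia^k\|_{X^k_i}\le1,\qquad c(u,v)=\sum_i\|v_iy\|_{Y_i'} .
$$

The first lemma shows that nothing is lost by allowing only finitely many
values.

\head{Lemma 1.} \textsl{Let $\|b\|_*<\infty$. Let $y\in I$, $x^k_i\in X^k_i$ and
$y_i\in Y_i'$ be non-negative, and suppose that
$$
a\otimes y\le\sum_i x^1_i\otimes\dots\otimes x^m_i\otimes y_i
$$
almost everywhere. Then}
$$
\int by\le\|b\|_*\sum_i\|y_i\|_{Y_i'}\prod_k\|x^k_i\|_{X^k_i}.
$$

\Proof Put $u^k_i=x^k_i/a^k$ on $\{a^k>0\}$ and $v_i=y_i/y$ on $\{y>0\}$, and
extend these functions by zero. Then
$\langle u^1\cdots u^m,v\rangle\ge1$ almost everywhere on $\{a\otimes y>0\}$.
By monotone convergence we may restrict $y$ to the set $\{\max_iv_i\le R\}$. So
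we assume that $v_i\le R$ and $y\ne0$.

Let $0<\ee<1$, and let $[z]_\ee$ be the least positive multiple of $\ee$ which
is not smaller than $z$. The function $\tilde v_i=[v_i]_\ee$ has finitely many
values and satisfies
$$
\max(\ee,v_i)\le\tilde v_i\le R+1,\qquad \tilde v_iy\le y_i+\ee y .
$$

If $m\ge2$, put $\tilde u^k_i=\min(\ee^{-m},[u^k_i]_\ee)$. All $m+1$ factors of
$\tilde u^1_i\cdots\tilde u^m_i\tilde v_i$ are at least $\ee$. If one of the
$\tilde u_i^k$ equals $\ee^{-m}$, this product is at least $1$. Otherwise it is
at least $u^1_i\cdots u^m_iv_i$. So $(\tilde u,\tilde v)$ is a test system.
Moreover $\tilde u^k_ia^k\le x^k_i+\ee a^k$, and $a^k\in X^k_i$ in this case.

If $m=1$, we drop the upper index and put
$$
\tilde u_i=\frac1{1-\ee}\min\big(\ee^{-1},\,\delta\lfloor u_i/\delta\rfloor\big),
\qquad\delta=\frac{\ee}{n(R+1)} .
$$
If the minimum equals $\ee^{-1}$ for some $i$, then $\tilde u_i\tilde v_i\ge1$.
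Otherwise
$$
(1-\ee)\langle\tilde u,\tilde v\rangle\ge\langle u,v\rangle-n\delta(R+1)\ge1-\ee .
$$
Again we have a test system, and $\tilde u_ia\le x_i/(1-\ee)$.

In both cases we apply Definition 2 and let $\ee\to0$. Lemma 1 is proved.

\smallskip
For a non-empty set $J\subset\{1,\dots,n\}$ and $\tau\in\mathbb R^J$ put
$$
\chi_\tau(w)=\prod_{j\in J}w_j^{\,\mathrm i\tau_j},\qquad w\in[0,\infty)^n,
$$
where every imaginary power of $0$ is taken to be $0$. Then $|\chi_\tau|\le1$
and $\chi_\tau(ww')=\chi_\tau(w)\chi_\tau(w')$.

\head{Lemma 2.} \textsl{There are functions $g_J\in L_1(\mathbb R^J)$, depending
only on $n$ and $J$, such that
\begin{equation}\label{one}
1=\sum_{J\ne\emptyset}\ \sum_{i\in J}w_i\int_{\mathbb R^J}g_J(\tau)\chi_\tau(w)\,d\tau
\end{equation}
for all $w\in[0,\infty)^n$ with $w_1+\dots+w_n\ge1$.}

\Proof Take a smooth function $h$ with $h=0$ on $[0,1/(2n)]$ and $h=1$ on
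$[1/n,\infty)$. At least one of the numbers $h(w_i)$ equals $1$, so
\begin{equation}\label{ie}
1=1-\prod_{i=1}^n\big(1-h(w_i)\big)
=\sum_{J\ne\emptyset}(-1)^{|J|+1}\prod_{j\in J}h(w_j).
\end{equation}
Consider the functions
$$
G_J(x)=(-1)^{|J|+1}\,\frac{\prod_{j\in J}h(\exp x_j)}{\sum_{j\in J}\exp x_j},
\qquad x\in\mathbb R^J .
$$
The function $G_J$ vanishes unless all $x_j\ge-\log 2n$. It is
$O(\exp(-\max_jx_j))$, and so is each of its derivatives. Hence $G_J$ is a
Schwartz function, and $G_J(x)=\int g_J(\tau)\exp(\mathrm i\,\tau\cdot x)\,d\tau$
with $g_J\in L_1$.

If $w_j>0$ for all $j\in J$, the substitution $x_j=\log w_j$ shows that the
terms with index $J$ in (\ref{one}) and (\ref{ie}) are equal. If $w_j=0$ for
some $j\in J$, both terms vanish. Lemma 2 is proved.

\smallskip
From now on $\gamma_n=\sum_J\|g_J\|_{L_1}$.

\sect2{The main theorem.}

\noindent{\bf Theorem 1.} \textsl{Let $X^k_i$ be $p^k_i$-convex lattices, and let
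$Y_i$ be $q_i$-concave lattices with the Fatou property. Suppose that
$1\le p^k_i,q_i\le\infty$ and
\begin{equation}\label{H}
\frac1{p^1_i}+\dots+\frac1{p^m_i}\le\frac1{q_i},\qquad i=1,\dots,n .
\end{equation}
Then for all non-zero $a^k\in D^k$ and all $b\in\Sigma(\bY)$}
$$
\|b\|_{\Orb}\le\|b\|_+=\|b\|_{\CL}\le\gamma_n\|b\|_{\Orb}.
$$

The constant does not depend on $m$, on the exponents or on the lattices. For
$m=1$, condition (\ref{H}) reads $q_i\le p_i$, and we obtain the equivalence of
(i), (ii) and (iii).

We divide the proof into three propositions. Only the second one uses convexity
and concavity.

\head{Proposition 1.} $\|b\|_*\le\gamma_n\|b\|_{\Orb}$.

\Proof Let $b=T(a^1,\dots,a^m)$ and let $(u,v)$ be a test system for $y$. Put
$a^k_\xi=a^k1_{\{u^k=\xi\}}$ and $y_\eta=y1_{\{v=\eta\}}$. Then
$$
\int by=\sum_{\xi^1\in A_1}\cdots\sum_{\xi^m\in A_m}\ \sum_{\eta\in B}
\int T(a^1_{\xi^1},\dots,a^m_{\xi^m})\,y_\eta .
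$$
The sum is finite, and the integrals converge because $y$ belongs to every
$Y_i'$. By (\ref{val}) we may multiply each term by the right-hand side of
(\ref{one}) with $w=\xi^1\cdots\xi^m\eta$. Both $w_i$ and $\chi_\tau(w)$ split
into factors depending on one of the vectors $\xi^1,\dots,\xi^m,\eta$. Summing
again by multilinearity, we get
$$
\int by=\sum_{J\ne\emptyset}\sum_{i\in J}\int_{\mathbb R^J}g_J(\tau)\,Q_i(\tau)\,d\tau,
$$
where
$$
Q_i(\tau)=\int T\big(\chi_\tau(u^1)u^1_ia^1,\dots,\chi_\tau(u^m)u^m_ia^m\big)\,
\chi_\tau(v)\,v_iy .
$$
The $k$-th argument of $T$ belongs to $D^k\cap X^k_i$, so
$$
|Q_i(\tau)|\le\|T\|\,\|v_iy\|_{Y_i'}\prod_k\|u^k_ia^k\|_{X^k_i}.
$$
Hence $\int by\le\gamma_n\|T\|\,c(u,v)$. The proposition is proved.

\head{Proposition 2.} \textsl{Under the assumptions of Theorem 1,
$\|b\|_+\le\|b\|_*$.}

\Proof Let $\lambda=\|b\|_*<\infty$. Call a function
$x^1\otimes\dots\otimes x^m\otimes z$ with non-negative $x^k\in X^k_i$,
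$z\in Y_i'$ a \emph{block of type $i$}. Its \emph{price} is the product of the
norms of its factors.

A finite sum of blocks of type $i$ is majorized by one block of type $i$ whose
price does not exceed their total price $c$. Indeed, write the sum as
$$
c\sum_\nu\theta_\nu\,x^1_\nu\otimes\dots\otimes x^m_\nu\otimes z_\nu,
\qquad\theta_\nu>0,\quad\sum_\nu\theta_\nu=1,
$$
with factors of norm one. Put
$$
x^k=\Big(\sum_\nu\theta_\nu(x^k_\nu)^{p^k_i}\Big)^{1/p^k_i},\qquad
z=\Big(\sum_\nu\theta_\nu z_\nu^{q_i'}\Big)^{1/q_i'},
$$
with maxima in the case of infinite exponents. By convexity these functions have
norm at most one. By (\ref{H}) we have $\sum_k1/p^k_i+1/q_i'\le1$. H\"older's
inequality for the probability measure $(\theta_\nu)$ now shows that the sum is
majorized by $c\,x^1\otimes\dots\otimes x^m\otimes z$.

Let $E$ be the real vector space spanned by the functions $F\otimes y$ with real
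$F\in\mathcal D$ and real $y\in I$. For $M\in E$ let $P(M)$ be the infimum of the
total prices of finite sums of blocks, of any types, which majorize $M$ almost
everywhere. The functional $P$ is finite and sublinear, and $P(M)=0$ if $M\le0$.

A sum of blocks which majorizes $a\otimes y$ also majorizes $a\otimes y_+$.
Merging the blocks of each type and applying Lemma 1, we obtain
$$
\int by\le\int by_+\le\lambda P(a\otimes y)\qquad\text{for real }y\in I .
$$
By the Hahn--Banach theorem there is a linear functional $\Lambda\le\lambda P$ on
$E$ with $\Lambda(a\otimes y)=\int by$. It is positive, since
$\Lambda(M)\le\lambda P(M)=0$ for $M\le0$.

For real $F\in\mathcal D$ put $\ell_F(h)=\Lambda(F\otimes eh)$, where $h$ runs
over the real space $L_\infty(\Omega_0)$. This functional is bounded, because
$\Lambda$ is positive and $|F|$ is majorized by an element of $\mathcal D$. By
the Yosida--Hewitt theorem \cite{YH}, passing to the countably additive part
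defines a linear projection $\Pi$ of $L_\infty^*$ onto $L_1$ such that
$0\le\Pi\ell\le\ell$ for $\ell\ge0$. Put
$$
SF=e^{-1}\,\Pi\ell_F .
$$
The map $S$ is linear and positive. The functional $\ell_a$ is given by the
density $be\in L_1$, so $Sa=b$.

Let $F=f^1\otimes\dots\otimes f^m$ with non-negative $f^k\in X^k_i$. For
non-negative $y\in I$,
$$
\int(SF)\,y\le\Lambda(F\otimes y)\le\lambda\|y\|_{Y_i'}\prod_k\|f^k\|_{X^k_i}.
$$
By monotone convergence the inequality between the outer terms extends to all
non-negative $y\in Y_i'$. Since $Y_i''=Y_i$, we get
$\|SF\|_{Y_i}\le\lambda\prod_k\|f^k\|_{X^k_i}$.

Finally, extend $S$ to complex functions by linearity. For
$F=f^1\otimes\dots\otimes f^m$ with arbitrary $f^k\in X^k_i$, the function $|F|$
is in $\mathcal D$, and $\mathrm{Re}\,(\zeta F)\le|F|$ whenever $|\zeta|=1$.
Hence $|SF|\le S|F|$, and $\|S\|\le\lambda$. The proposition is proved.

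\head{Proposition 3.} $\|b\|_*\le\|b\|_{\CL}\le\|b\|_+$.

\Proof Let $S$ be positive, with $Sa=b$. Take a compatible system and
non-negative $x^k_i\in X^k_i$ with $a^k\le\ff_k(x^k_1,\dots,x^k_n)$. Put
$F_i=x^1_i\otimes\dots\otimes x^m_i$. With $H$ as in (\ref{lin}),
$$
a\le\ff(F_1,\dots,F_n)\le\sum_i\eta_iF_i,\qquad\eta\in H .
$$
Apply $S$ and take the infimum over the countable set $H$. This gives
$b\le\ff(SF_1,\dots,SF_n)$. Since
$\|SF_i\|_{Y_i}\le\|S\|\prod_k\|x^k_i\|_{X^k_i}$, the second inequality follows.

For the first inequality take a normalized test system and define
$$
\ff(\xi)=\min_{\eta\in B}\langle\xi,\eta\rangle,\qquad
\ff_k(\xi)=\max\Big\{\sum_{\alpha\in A_k}c_\alpha:\ c_\alpha\ge0,\
\sum_{\alpha\in A_k}c_\alpha\alpha\le\xi\Big\}.
$$
By (\ref{val}) none of the sets $A_k$, $B$ contains $0$. By linear programming
duality $\ff_k$ is a minimum of finitely many linear forms. So $\ff$ and $\ff_k$
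are interpolation functions.

If the numbers $c^k_\alpha$ are optimal for $\ff_k(\xi^k)$, then (\ref{val})
gives, for each $\eta\in B$,
$$
\langle\xi^1\cdots\xi^m,\eta\rangle\ge
\sum_{\alpha^1,\dots,\alpha^m}c^1_{\alpha^1}\cdots c^m_{\alpha^m}
\langle\alpha^1\cdots\alpha^m,\eta\rangle\ge\prod_k\ff_k(\xi^k).
$$
Thus the system is compatible. Also $\ff_k\ge1$ on $A_k$. Therefore
$a^k\le\ff_k(u^k_1a^k,\dots,u^k_na^k)$ and $\|a^k\|_{\ff_k(\bX^k)}\le1$.

For $\lambda>\|b\|_{\CL}$ we can now find $z_i\ge0$ with
$\|z_i\|_{Y_i}\le\lambda$ and $b\le\ff(z_1,\dots,z_n)$. Almost everywhere on
$\{y>0\}$ we have $v(t)\in B$, and so $b\le\sum_iz_iv_i$ there. Hence
$$
\int by\le\sum_i\int z_iv_iy\le\lambda\sum_i\|v_iy\|_{Y_i'}=\lambda\,c(u,v).
$$
The proposition is proved.

\smallskip
Propositions 2 and 3 give $\|b\|_+=\|b\|_*=\|b\|_{\CL}$. Together with
Proposition 1 this proves Theorem 1.

\head{Remark 1.} Suppose that convexity and concavity hold only with constants.
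Then merging the blocks of type $i$ raises the price at most by the product of
these constants, and $\|b\|_{\Orb}$, $\|b\|_+$, $\|b\|_{\CL}$ remain equivalent.
So the theorem applies to Orlicz, Lorentz and mixed norm spaces with suitable
indices. For real scalars one complexifies $T$, which multiplies $\gamma_n$ by
at most $2^m$.

\head{Corollary 1.} \textsl{Let $X^k_i$ be arbitrary lattices and let $Y_i$ have
the Fatou property. For every compatible system, every operator $T$ and all
$a^k\in D^k\cap\ff_k(\bX^k)$,}
$$
\|T(a^1,\dots,a^m)\|_{\ff(\bY)}\le\gamma_n\|T\|\prod_k\|a^k\|_{\ff_k(\bX^k)} .
$$

\Proof Let $|a^k|\le\ff_k(x^k_1,\dots,x^k_n)$. With an arbitrarily small increase
of the norms we may assume that $x^k_i>0$ everywhere. If $m\ge2$, we may also
assume that $x^k_i\ge\ee|a^k|$ for some $\ee>0$. Apply Theorem 1 to the
restriction of $T$ to the families $\{L_\infty(1/x^k_i)\}_{i=1}^n$, with all
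exponents infinite. The restriction has norm at most
$\|T\|\prod_k\max_i\|x^k_i\|_{X^k_i}$. In the new families the $\ff_k$-norm of
$a^k$ is at most one. The corollary is proved.

\smallskip
For $m=1$ and $n=2$ this is the theorem which Ovchinnikov \cite{O76} derived from
Grothendieck's inequality; see also \cite{PN}. Earlier multilinear theorems for
Calder\'on--Lozanovskii spaces of couples are in \cite{Ma} and \cite{GMS}.
One-dimensional examples show that compatibility, up to a constant factor, is
necessary.

\sect3{Lebesgue spaces.}

Let $m=1$. We write $z^\infty=0$ for $0\le z\le1$ and $z^\infty=\infty$ for
$z>1$.

\head{Definition 3.} \textit{For a finite non-empty set $A\subset[0,\infty)^n$,
exponents $p=(p_1,\dots,p_n)$ and weights $U=(U_1,\dots,U_n)$ put}
$$
\mathcal K(A,f;p,U)=\int\min_{\xi\in A}\sum_{i=1}^n\big(\xi_iU_i|f|\big)^{p_i}.
$$

If $A$ has one point on each coordinate axis, this is the modular form
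$\int\min_i(t_iU_i|f|)^{p_i}$ of the K-functional. For $n\ge3$ the other sets $A$
carry the information which the K-functional misses.

\head{Theorem 2.} \textsl{Let $\bX=\{L_{p_i}(U_i)\}_{i=1}^n$ and
$\bY=\{L_{q_i}(V_i)\}_{i=1}^n$, where $1\le q_i\le p_i\le\infty$, and put
$1/r_i=1/q_i-1/p_i$. Let $a\in\Sigma(\bX)$, $a\ne0$, and $b\in\Sigma(\bY)$. Then
$b\in\Orb(a,\bX\to\bY)$ if and only if there are $\lambda>0$ and positive
functions $\beta_i$ with $\|\beta_i\|_{L_{r_i}}\le1$ such that
\begin{equation}\label{KA}
\mathcal K(A,b/\lambda;p,V/\beta)\le\mathcal K(A,a;p,U)\qquad
\text{for all finite }A .
\end{equation}
The infimum $\lambda_0$ of such $\lambda$ satisfies
$$
n^{-1}\|b\|_{\Orb}\le\lambda_0\le n\gamma_n\|b\|_{\Orb}.
$$
If $p_i=q_i$, one may take $\beta_i=1$.}

\Proof By Theorem 1 it suffices to show that
$n^{-1}\|b\|_+\le\lambda_0\le n\|b\|_+$. We assume $a,b\ge0$ and $b\ne0$, and we
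write $W_i=V_i/\beta_i$.

Suppose that (\ref{KA}) holds. By H\"older's inequality
$\|f\|_{Y_i}\le\|f\|_{L_{p_i}(W_i)}$. Take a normalized test system $(u,v)$ and
let $A=A_1$ be its set of values. Then
$$
\mathcal K(A,a;p,U)\le\sum_i\int(u_iU_ia)^{p_i}\le n .
$$
Choose a measurable map $\xi:\Omega_0\to A$ which attains the minimum on the left
of (\ref{KA}), and put $z_i=\xi_ib$. Then
$\sum_i\int(W_iz_i/\lambda)^{p_i}\le n$, so $\|z_i\|_{Y_i}\le n\lambda$. By
(\ref{val}) we have $\langle\xi(t),v(t)\rangle\ge1$ almost everywhere on
$\{y>0\}$. Hence
$$
\int by\le\sum_i\int z_iv_iy\le n\lambda\,c(u,v),
$$
and $\|b\|_+=\|b\|_*\le n\lambda$.

Conversely, let $S$ be positive with $Sa=b$, and let $N>\|S\|$. We first find
$\beta_i\ge0$ with $\|\beta_i\|_{L_{r_i}}\le1$ and
\begin{equation}\label{fac}
\|V_i\,Sf/\beta_i\|_{L_{p_i}}\le\|S\|\,\|f\|_{X_i},\qquad f\in X_i,
\end{equation}
where $0/0=0$. If $p_i=q_i$, take $\beta_i=1$. If $q_i<p_i=\infty$, take
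$\beta_i=V_iS(1/U_i)/\|S\|$.

In the case $q_i<p_i<\infty$ we use B.Maurey's factorization theorem \cite{Mau},
which says the following. Let $1\le q<p<\infty$ and $1/r=1/q-1/p$. If a linear map
$R$ from a Banach space to $L_q$ satisfies
$$
\Big\|\Big(\sum|Rf_\nu|^p\Big)^{1/p}\Big\|_{L_q}\le
C\Big(\sum\|f_\nu\|^p\Big)^{1/p}
$$
for all finite sums, then $\|Rf/\beta\|_{L_p}\le C\|f\|$ for some $\beta\ge0$
with $\|\beta\|_{L_r}\le1$. The map $R=V_iS$ satisfies this hypothesis with
$C=\|S\|$, because positivity gives
$(\sum|Sf_\nu|^p)^{1/p}\le S\big((\sum|f_\nu|^p)^{1/p}\big)$. So (\ref{fac})
holds in all cases.

For $q_i<p_i$ multiply $\beta_i$ by $\|S\|/N$ and add a strictly positive
function of small norm in $L_{r_i}$. Now $\beta_i>0$, still
$\|\beta_i\|_{L_{r_i}}\le1$, and $S/N$ is a contraction from $L_{p_i}(U_i)$ to
$L_{p_i}(W_i)$ for each $i$.

Let $\mathcal K(A,a;p,U)<\infty$. Split $\Omega_1$ into measurable sets $E_\xi$,
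$\xi\in A$, so that the minimum in Definition 3 is attained at $\xi$ on $E_\xi$.
Put
$$
x_i=\sum_{\xi\in A}\xi_i\,a1_{E_\xi}\in X_i,\qquad b_\xi=S(a1_{E_\xi})\ge0 .
$$
Then $\sum_\xi b_\xi=b$ and $Sx_i=\sum_\xi\xi_ib_\xi$.

Fix $t$ with $b(t)>0$. The numbers $b_\xi(t)/b(t)$ form a probability measure on
$A$, and the mean of $\xi_i$ is $Sx_i(t)/b(t)$. The probability that $\xi_i$
exceeds $n$ times its mean is strictly less than $1/n$. Hence there is $\xi\in A$
with $\xi_ib(t)\le n\,Sx_i(t)$ for all $i$ at once. It follows that
$$
\mathcal K\Big(A,\frac b{nN};p,W\Big)\le\sum_i\int(W_i\,Sx_i/N)^{p_i}
\le\sum_i\int(U_ix_i)^{p_i}=\mathcal K(A,a;p,U).
$$
Thus $\lambda_0\le n\|b\|_+$. Theorem 2 is proved.

\head{Corollary 2.} \textsl{Let $\bX=\{L_{p_i}(U_i)\}_{i=1}^n$, with any
$1\le p_i\le\infty$ and any weights. For a Banach space $E$ with continuous
embeddings $\Delta(\bX)\subset E\subset\Sigma(\bX)$ the following are
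equivalent.
\begin{itemize}
\item[(a)] $E$ is an interpolation space for $\bX$.
\item[(b)] $E$ is an order ideal and is invariant under all positive operators
$S:\bX\to\bX$.
\item[(c)] If $a\in E$, $b\in\Sigma(\bX)$ and
$\mathcal K(A,b;p,U)\le\mathcal K(A,a;p,U)$ for all finite $A$, then $b\in E$.
\end{itemize}}

\Proof By Theorems 1 and 2, each of (b) and (c) says that $E$ contains the orbit
of each of its elements. An operator $T:\bX\to\bX$ which leaves $E$ invariant is
bounded on $E$ by the closed graph theorem. The corollary is proved.

\head{Remark 2.} Let $n=2$ and $p_1,p_2<\infty$. The integrand in Definition 3 is
a concave, piecewise linear, homogeneous function of $z_i=(U_i|f|)^{p_i}$. It is
therefore a non-negative combination of $z_1$, $z_2$ and functions
$\min(z_1,tz_2)$. So in (\ref{KA}) only the functionals
$\int\min(z_1,tz_2)$ are needed. For $p_i=q_i$ this is Sparr's criterion in its
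modular form. For $q_i<p_i$ the functions $\beta_i$ play the role of the
sequences $\beta^0,\beta^1$ in \cite[Proposition 2]{O02}.

\head{Remark 3.} Corollary 2 carries over to families isomorphic to Lebesgue
families. A wavelet basis turns any finite family of Besov spaces
$B^{s_i}_{p_i,p_i}(\mathbb R^d)$ into weighted $l_{p_i}$ spaces. The Fourier
transform turns any finite family of anisotropic Hilbert Sobolev spaces into
weighted $L_2$ spaces. All interpolation spaces of these families are thereby
described.

\sect4{Two examples.}

Here $m=1$, and the spaces are defined on finite sets with counting measure. It
is well known that the real method loses some of its basic properties for
triples (see \cite{CJ}). The first example shows how this affects orbits.

\head{Proposition 4.} \textsl{For every integer $L\ge2$ there are a triple $\bX$
of weighted $l_1$ spaces and elements $a,b$ such that $K(t,b;\bX)\le K(t,a;\bX)$
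for all $t$, while $\|b\|_{\Orb}\ge(L+1)/2$.}

\Proof Put $M=L^2$. We identify a point with its vector of weights and take the
points
$$
P_j=(1,M^j,M^{L-j}),\quad 0\le j\le L,\qquad
Q_j=(1,M^j,M^{L-1-j}),\quad 0\le j<L,
$$
and $Q_L=(1,M^L,M^L)$. Let $b$ be the indicator of the set of all $P_j$, and $a$
the indicator of the set of all $Q_j$.

Put $\kappa(\xi)=\min_it_i\xi_i$. The sequence $\kappa(P_j)$ first increases and
then decreases, in the weak sense. Also
$\min(\kappa(P_j),\kappa(P_{j+1}))=\kappa(Q_j)$. Hence
$$
K(t,b;\bX)=\sum_j\kappa(P_j)=\max_j\kappa(P_j)+\sum_{j<L}\kappa(Q_j)
\le\sum_{j\le L}\kappa(Q_j)=K(t,a;\bX).
$$

The function $\psi(\xi)=\min(\xi_1,M^{-L/2}\sqrt{\xi_2\xi_3})$ is increasing,
homogeneous and superadditive. Testing on unit vectors shows that every
$T:\bX\to\bX$ has norm at most $\|T\|$ on $l_1$ with the weight $\psi$. In that
space $\|b\|=L+1$ and $\|a\|=1+LM^{-1/2}=2$. The proposition is proved.

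\smallskip
The second example shows that the range of exponents in Theorem 1 is sharp.

\head{Proposition 5.} \textsl{Let $n\ge3$. Suppose that $p_i<q_i$ for some $i$
and $q_j<\infty$ for some $j$, possibly equal to $i$. For every $R>1$ there are
families $\{l_{p_\nu}(U_\nu)\}_{\nu=1}^n$, $\{l_{q_\nu}(V_\nu)\}_{\nu=1}^n$ and
elements $a,b$ with $\|b\|_{\CL}\le2$ and $\|b\|_{\Orb}\ge R/3$.}

\Proof Choose successively $\delta>0$ with $R\delta^{1-p_i/q_i}=1$, then
$h=R\delta^{-p_i}$, an integer $N\ge h^{q_j}$, $L=RN$ and $M=NL$. Take two
distinct indices $k,l$ different from $j$. Put $\ee_k=1$, $\ee_l=-1$, and
$\ee_\nu=0$ for the other indices.

The source spaces are defined on $\{0,1,\dots,N\}$ and the target spaces on
$\{1,\dots,N\}$. For $1\le s\le N$ put
$$
V_\nu(s)=M^{\ee_\nu s},\qquad U_i(s)=V_i(s),\qquad
U_\nu(s)=LV_\nu(s)\quad(\nu\ne i).
$$
Put also $U_j(0)=h$, and $U_\nu(0)=LM^N$ for $\nu\ne j$. Let $a\equiv1$ and
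$b\equiv R$.

Let $Ta=b$, and let $(T_{ts})$ be the matrix of $T$. Its entries satisfy
$|T_{ts}|V_\nu(t)\le\|T\|U_\nu(s)$ for every $\nu$. The index $\nu=i$ gives
$|T_{tt}|\le\|T\|$. The indices $k$ and $l$ give
$|T_{ts}|\le\|T\|L/M=\|T\|/N$ for $s\ge1$, $s\ne t$. Since $V_j\equiv1$, the
column $(T_{t0})$ has $l_{q_j}$-norm at most $h\|T\|$. So
$|T_{t0}|\le hN^{-1/q_j}\|T\|\le\|T\|$ for some $t$. Summing the row with this
number $t$, we get $R\le3\|T\|$.

Now let $a\le\ff(x)$, where $x=(x_1,\dots,x_n)$ and
$\|x_\nu\|_{l_{p_\nu}(U_\nu)}\le c$. Call $s\ge1$ good if
$x_i(s)U_i(s)\le c\delta$, and bad otherwise. There are at most $\delta^{-p_i}$
bad points. Put $z(s)=Rx(s)$ at the good points and $z(s)=Rx(0)$ at the bad ones.
Then $b\le\ff(z)$.

On the good points, the norm of $z_i$ in $l_{q_i}(V_i)$ is at most
$R(c\delta)^{1-p_i/q_i}c^{p_i/q_i}=c$. For $\nu\ne i$ the norm of $z_\nu$ in
$l_{q_\nu}(V_\nu)$ is at most $NRc/L=c$. On the bad points, the norm of $z_j$ is
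at most $\delta^{-p_i}Rc/h=c$. For $\nu\ne j$ the norm of $z_\nu$ is at most
$NRc/L=c$. Hence $\|b\|_{\ff(\bY)}\le2c$, and $\|b\|_{\CL}\le2$. The proposition
is proved.

\smallskip
The only exponents covered by neither Theorem 1 nor Proposition 5 have
$q_1=\dots=q_n=\infty$. There the Hahn--Banach--Kantorovich theorem describes the
orbits by the K-functional, just as for couples. We do not know whether (i) and
(ii) remain equivalent in general for $n\ge3$ when some $p_i<q_i$.

\end{document}
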